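\documentclass[aps,pre,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Bounded Rationality and Integrability:\\ Which Slutsky Conditions Survive Interactions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garnier-Brun, Bouchaud and Benzaquen expressed the Slutsky matrices of consumers who follow a Boltzmann-Gibbs rule in terms of consumption fluctuations, and deduced symmetry for an isolated consumer. We determine what this model implies for mean demand. For one agent with a continuous nondecreasing utility, mean demand exactly maximizes an explicit effective utility, and the Slutsky matrix obeys a sharp negativity bound. For two or more interacting agents, symmetry is replaced by a conservation law. We prove that, for analytic data, this law is necessary and sufficient for a demand system to arise locally from the model. At a fixed distribution of budgets no local restriction is left: every smooth demand system arises from an increasing and strictly concave utility. Two identical agents suffice to generate any smooth per capita demand locally, whatever the number of goods and the finite positive intensity of choice. In particular, the aggregate Slutsky matrix of identical agents, previously stated to be always symmetric, is constrained only by homogeneity and the budget identity.
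\end{abstract}

\maketitle

\section*{Introduction}

Classical demand theory has two halves. Utility maximization makes the Slutsky matrix symmetric and negative semi-definite~\cite{slutsky}. Conversely, under regularity assumptions, these conditions allow one to reconstruct a utility from demand~\cite{hurwicz}. The second half, known as integrability, tells us that the list of testable predictions is complete. It is natural to ask for both halves when consumers make mistakes and influence one another.

Some predictions have long been known to survive random choice. Becker~\cite{becker} obtained downward sloping demand from uniformly random purchases. Mossin~\cite{mossin} studied average demand under Luce's choice rule, and Cerreia-Vioglio \textit{et al.}~\cite{cerreia} proved a law of demand for normal goods under rules of this type. The work closest to ours is that of Garnier-Brun, Bouchaud and Benzaquen~\cite{gbb}, in which $N$ agents draw their baskets from a Boltzmann-Gibbs measure under individual budget constraints. Its main result is a fluctuation-response formula for the Slutsky matrices, which gives symmetry when agents do not interact. The same paper states that the aggregate matrix of identical agents is symmetric even with interactions, and finds eigenvalues with non-positive real parts in a model of herding. More recently, Bhandari~\cite{bhandari} obtained a symmetric negative semi-definite substitution matrix for a single Gibbs consumer whose budget holds only on average. Neither paper gives a converse.

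For groups of rational consumers, externalities are known to alter the usual comparative statics~\cite{simmons}, and efficient households satisfy a weakened form of symmetry~\cite{browning}. The work of Sonnenschein, Mantel and Debreu~\cite{smd} shows that aggregation can erase the restrictions altogether, provided there are enough different consumers. For market demand, restrictions remain when consumers are few compared with goods~\cite{diewert}, whereas as many consumers as goods can locally generate any analytic function obeying the budget identity~\cite{chiappori}.

Here we study integrability in the model of Ref.~\cite{gbb}, with strictly enforced budgets. For one agent we strengthen symmetry to exact global rationalizability (Theorem~\ref{thm:one}). For $N\ge2$ we identify the condition that replaces symmetry and prove that it is locally sufficient for analytic data (Theorem~\ref{thm:int}). We then show that at a fixed distribution of budgets any smooth demand can occur locally, even with an increasing and strictly concave utility (Theorem~\ref{thm:smd}). This gives the exact set of possible Slutsky matrices for every $N\ge2$, and disproves the statement of Ref.~\cite{gbb} about identical agents.

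Section~\ref{sec:theory} fixes the notation. Section~\ref{sec:bounded} presents the model and treats a single agent. The two main theorems are stated in Section~\ref{sec:many} and applied to Slutsky matrices in Section~\ref{sec:cons}. Section~\ref{sec:disc} shows that the analyticity assumption in the first and the local character of the second cannot be removed, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Consumer choice theory}\label{sec:theory}

There are $M\ge2$ goods with prices $p\in(0,\infty)^M$, and $N$ agents with budgets $w=(w^1,\dots,w^N)\in(0,\infty)^N$. We write $\partial_\gamma=\partial/\partial w^\gamma$. A \emph{demand system} is a family of maps $m^\alpha(p,w)\in(0,\infty)^M$, $1\le\alpha\le N$, defined on an open cone, homogeneous of degree zero in $(p,w)$, and satisfying the budget identities $p\cdot m^\alpha=w^\alpha$.

After a price change one may compensate a single agent, or all of them. This gives two matrices,
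\begin{equation}
S^\alpha_{ij}=\partial_{p_j}m_i^\alpha+m_j^\alpha\,\partial_\alpha m_i^\alpha,
\qquad
K^\alpha_{ij}=L_jm_i^\alpha,
\qquad\text{where}\quad L_j=\partial_{p_j}+\sum_\gamma m_j^\gamma\,\partial_\gamma .
\end{equation}
The first is the individual Slutsky matrix of Ref.~\cite{gbb}. The definitions imply
\begin{equation}\label{eq:trivial}
S^\alpha=K^\alpha-\sum_{\gamma\ne\alpha}(\partial_\gamma m^\alpha)(m^\gamma)^\top,
\qquad p^\top S^\alpha=p^\top K^\alpha=0,\qquad K^\alpha p=0 .
\end{equation}
A demand system is \emph{exchangeable} if permuting the budgets permutes the demands. At equal budgets $w=\bar w\one$, all agents then have the same demand $\bar m(p,\bar w)$. The ordinary Slutsky matrix of $\bar m$ is the \emph{aggregate} matrix $\cS$, and $\cS=K^\alpha$ for every $\alpha$.

\section{Bounded rationality}\label{sec:bounded}

\subsection{The Model}

Let $x=(x^1,\dots,x^N)$ be the baskets, $U(x)$ the global utility, and $\beta\in(0,\infty)$ the intensity of choice, which is fixed throughout. Following Ref.~\cite{gbb}, put
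\begin{equation}
I[F]=\int_{x>0}\dd x\,F(x)\prod_\gamma\delta(p\cdot x^\gamma-w^\gamma),
\qquad f=\e^{\beta U},\qquad Z=I[f],\qquad \langle F\rangle=\frac{I[Ff]}{Z}.
\end{equation}
The \emph{mean demand} $m^\alpha=\langle x^\alpha\rangle$ is a demand system. We set $\xi^\alpha=x^\alpha-m^\alpha$, $C^{\alpha\gamma}=\langle\xi^\alpha(\xi^\gamma)^\top\rangle$ and $\Gamma_\gamma=\partial_\gamma\log Z$. Agents are \emph{identical} if $U$ is invariant under permutations of the baskets.

We call $U$ \emph{regular} if it is $C^1$ on the open orthant and if $f$ and all $x_i^\alpha\,\partial f/\partial x_i^\alpha$ are bounded on bounded sets. This allows logarithmic utilities. We call $U$ \emph{smooth} if it is $C^\infty$ on $\R^{MN}$. A smooth utility is \emph{increasing} if all its partial derivatives are positive, and \emph{standard} if in addition its Hessian is everywhere negative definite.

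\subsection{A Conservation Law and a Fluctuation-Response Relation}

\begin{proposition}\label{prop:fr}
For every regular utility,
\begin{equation}\label{eq:law}
\partial_{p_j}Z+\sum_\gamma\partial_\gamma\big(Zm_j^\gamma\big)=0,\qquad j=1,\dots,M,
\end{equation}
and
\begin{equation}\label{eq:fr}
K^\alpha=-\frac1Z\sum_\gamma\partial_\gamma\big(ZC^{\alpha\gamma}\big)
=-\sum_\gamma\frac1{w^\gamma}\Big\langle\big(M+\delta_{\alpha\gamma}+\beta\,x^\gamma\cdot\nabla_{x^\gamma}U\big)\,\xi^\alpha(\xi^\gamma)^\top\Big\rangle .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:thermo}. The first equality in~\eqref{eq:fr}, combined with~\eqref{eq:trivial}, is the formula of Ref.~\cite{gbb}, and~\eqref{eq:law} comes from the same calculation. The second equality uses a dilation in place of an integration by parts. It therefore needs no vanishing of $f$ on the boundary, and its weights are positive when $U$ is nondecreasing.

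\subsection{A Single Agent}

For $N=1$, define
\begin{equation}
V(p,w)=\int_{x>0,\ p\cdot x\le w}\dd x\,\e^{\beta U(x)},
\qquad u_\beta(x)=\inf_{p>0}V(p,p\cdot x).
\end{equation}

\begin{theorem}\label{thm:one}
Let $N=1$ and let $U$ be continuous and nondecreasing on $(0,\infty)^M$. Then $u_\beta$ is continuous, nondecreasing and quasi-concave on $[0,\infty)^M$. For every $(p,w)$, the mean demand is the unique maximizer of $u_\beta$ on $\{x\ge0:p\cdot x\le w\}$. If $U$ is also regular, then
\begin{equation}\label{eq:bound}
-S\succeq\frac{M+1}{w}\,C
\end{equation}
in the order of symmetric matrices, and the constant $M+1$ is optimal for every $\beta$.
\end{theorem}

No concavity is assumed. Thus no revealed preference test on mean purchases can reject the rationality of such an agent. On the other hand,~\eqref{eq:bound} is a prediction of the model that involves neither $U$ nor $\beta$.

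The function $u_\beta$ is a version of Tukey's halfspace depth for the measure $f\,\dd x$. That a minimizing hyperplane through $x$ has its barycenter at $x$ is Dupin's classical theorem on floating bodies; see Ref.~\cite{nagy}. What must be proved here is the converse, that every budget hyperplane is minimizing at its own barycenter. This is done in Appendix~\ref{app:thermo}.

\section{Interacting agents}\label{sec:many}

\subsection{What Replaces Symmetry}

Equation~\eqref{eq:law} says that when prices move and every agent is compensated, the resulting flow of budgets preserves the measure $Z\,\dd w$. It implies $\partial_{p_j}(Zm_i^\alpha)=ZK^\alpha_{ij}-\sum_\gamma\partial_\gamma(Zm_i^\alpha m_j^\gamma)$. For $C^2$ data, a second use of~\eqref{eq:law} gives
\begin{equation}\label{eq:sym}
Z\sum_\alpha(\Gamma_\alpha+\partial_\alpha)K^\alpha_{ij}
=-\partial_{p_i}\partial_{p_j}Z+\sum_{\alpha,\gamma}\partial_\alpha\partial_\gamma\big(Zm_i^\alpha m_j^\gamma\big).
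\end{equation}
Hence \emph{the matrix $\sum_\alpha(\Gamma_\alpha+\partial_\alpha)K^\alpha$ is symmetric}, whatever the interactions.

Although $Z$ is not observed, this restricts demand for every $N$ when $M\ge3$. For example, normalize $p_M=1$, let $m_1^1=1/M+(w^1-1)(p_2-1)$, let all other $m_j^\alpha$ with $j<M$ equal $1/M$, and obtain $m^\alpha_M$ from the budgets. At $(p,w)=(\one,\one)$ all the differences $K^\alpha_{12}-K^\alpha_{21}$ vanish, while $\sum_\alpha\partial_\alpha(K^\alpha_{12}-K^\alpha_{21})=1$. No smooth utility generates this system near that point.

\subsection{Integrability}

Our first main result is the converse of~\eqref{eq:law}.

\begin{theorem}\label{thm:int}
Let $N\ge2$, let $m$ be a real-analytic demand system, and let $b=(p_0,w_0)$ be a point of its domain.
\begin{enumerate}
\item[(i)] Let $Z$ be positive and analytic near $b$. There is a smooth utility with partition function $Z$ and mean demand $m$ near $b$ if and only if~\eqref{eq:law} holds near $b$.
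\item[(ii)] In that case, the utility can be chosen increasing if and only if some increasing utility reproduces $(Z,m)$ to first order at $b$. This is so whenever all $\Gamma_\gamma(b)$ exceed a threshold that depends only on $b$ and on the value and Jacobian of $m$ at $b$. The utility can be chosen standard if and only if some standard utility reproduces $(Z,m)$ to second order at $b$.
\item[(iii)] For $b$ in a dense open subset of the domain, $m$ is the mean demand of a smooth utility near $b$ if and only if~\eqref{eq:law} has a positive $C^\infty$ solution $Z$ near $b$.
\end{enumerate}
\end{theorem}

The conservation law is therefore the complete list of local identities of the model. Monotonicity and concavity add only conditions on finitely many derivatives at one point.

\subsection{A Fixed Distribution of Budgets}

In studies of aggregate demand, budgets usually move in fixed proportions. The conservation law involves redistributions between agents, and in this setting it leaves no trace.

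\begin{theorem}\label{thm:smd}
Let $N\ge2$ and let $m$ be any $C^\infty$ demand system defined near $b=(p_0,w_0)$. There is a standard utility whose mean demand
\begin{enumerate}
\item[(i)] equals $m$ at $(p,\theta w_0)$ for all $(p,\theta)$ in a neighborhood of $(p_0,1)$;
\item[(ii)] has the same derivatives as $m$ at $b$ with respect to every price and every individual budget.
\end{enumerate}
If $m$ is exchangeable and the budgets $w_0^\alpha$ are equal, the agents can be taken identical.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:construct}. The idea is that $(Z,Zm)$ depends linearly on $f$, through a multiple Radon transform. With two agents available, there are perturbations of $f$ that leave $Z$ unchanged and add an arbitrary analytic divergence-free field to $Zm$. Monotonicity and concavity are arranged separately, through the first two derivatives of $f$ transverse to the budget constraints at $b$.

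\section{Consequences for Slutsky matrices}\label{sec:cons}

\begin{corollary}\label{cor}
Let $N\ge2$. Fix $(p,w)$ and positive baskets $m^\alpha$ with $p\cdot m^\alpha=w^\alpha$, and consider the standard utilities having these mean baskets at $(p,w)$.
\begin{enumerate}
\item[(i)] Matrices $S^1,\dots,S^N$ are the individual Slutsky matrices of such a utility if and only if $p^\top S^\alpha=0$ for all $\alpha$.
\item[(ii)] Suppose the budgets are equal and the baskets are equal. With identical agents, the common individual matrix can be any $S$ with $p^\top S=0$. The possible aggregate matrices are exactly those with $p^\top\cS=0$ and $\cS p=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity is~\eqref{eq:trivial}. For sufficiency, let $\ell^\alpha$ be the affine function of prices and budgets with value $m^\alpha$ at the given point and derivatives
\[
\frac{\partial\ell^\alpha}{\partial p}=S^\alpha-\frac{m^\alpha(m^\alpha)^\top}{w^\alpha},\qquad
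\partial_\alpha\ell^\alpha=\frac{m^\alpha}{w^\alpha},\qquad
\partial_\gamma\ell^\alpha=-\frac{S^\alpha p}{(N-1)w^\gamma}\quad(\gamma\ne\alpha).
\]
It satisfies homogeneity and the budget identity to first order. Restrict $w^\alpha\ell^\alpha/(p\cdot\ell^\alpha)$ to the hyperplane on which $p_M$ has its given value, and extend it by homogeneity. This yields a demand system with the same value and Jacobian, to which Theorem~\ref{thm:smd} applies. In case (ii) take all $S^\alpha=S$. The system is then exchangeable, and $\cS=S$ if $Sp=0$.
\end{proof}

In particular, interactions can produce positive eigenvalues, even for identical agents with a strictly concave utility. In the construction, the baskets of different agents are independent at the point $b$ itself, and their law there does not depend on the prescribed matrices. Fluctuations measured at a single value of prices and budgets thus cannot determine the Slutsky matrices when $U$ is unknown.

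For $M\ge3$, part (ii) contradicts the statement in Sec.~II\,D of Ref.~\cite{gbb} that $\cS$ is always symmetric for identical agents. Exchangeability makes $\sum_{\alpha,\gamma}C^{\alpha\gamma}$ appear with a common factor $\Gamma_\gamma$ in~\eqref{eq:fr}, but it does not make $\sum_{\alpha,\gamma}\partial_\gamma C^{\alpha\gamma}$ symmetric. Here is an example that can be checked by hand. Take three goods, two agents with baskets $x$ and $y$, and the nondecreasing utility defined by
\[
\e^{\beta U}=1+9\big[(x_1)^2y_2+x_2(y_1)^2\big].
\]
Each monomial gives Dirichlet laws for the budget shares. Averaging them, one finds
\[
\bar m_i=\frac{\bar w}{p_i}\Big(\frac13+\frac{r}{1+r}\,v_i\Big),\qquad
r=\frac{\bar w^3}{p_1^2p_2},\qquad v=\frac{(11,2,-13)}{120}.
\]
At unit prices and budgets $\bar m=(91,82,67)/240$, and
\begin{equation}
\cS_{12}-\cS_{21}=\tfrac14\big[v_1(3\bar m_2-1)-v_2(3\bar m_1-2)\big]=\frac1{240}.
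\end{equation}

This effect needs both interactions and bounded rationality. Without interactions it is excluded by Theorem~\ref{thm:one}. For exact maximization of a standard utility at an interior point, the usual argument applies. Differentiate $\nabla_{x^\alpha}U=\lambda_\alpha p$ along $\sum_jv_jL_j$, and set $\dot x=(K^\alpha v)_\alpha$ and $\dot x'=(K^\alpha v')_\alpha$. Since $p^\top K^\alpha=0$, we get $\dot x'^\top(\nabla^2U)\dot x=\sum_\alpha\lambda_\alpha v^\top K^\alpha v'$. So $\sum_\alpha\lambda_\alpha K^\alpha$ is symmetric and negative semi-definite, and for identical agents with equal budgets so is $\cS$.

\section{Discussion}\label{sec:disc}

One may ask whether Theorem~\ref{thm:int} holds for smooth data, and whether Theorem~\ref{thm:smd} holds for all prices at once. Both answers are negative; the proofs are in Appendix~\ref{app:limits}.

\subsection{Analytic vs.\ Smooth Data}

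\begin{proposition}\label{prop:smooth}
For all $M,N\ge2$ there is a $C^\infty$ demand system near $b=(\one,\one)$ for which~\eqref{eq:law} has a positive $C^\infty$ solution, but which is not the mean demand of a regular utility on any neighborhood of $b$.
\end{proposition}

The obstruction is a unique continuation property of the kind familiar for Radon transforms~\cite{boman}. It uses independent variations of all the budgets, which is why it does not affect Theorem~\ref{thm:smd}.

\subsection{Local vs.\ Global Statements}

\begin{proposition}\label{prop:global}
Let $M=2$, let all budgets equal $1$, and let $U$ be continuous and nondecreasing. It is impossible that, at both $p=(1,2)$ and $p'=(2,1)$, every agent spends on average more than $1-1/(6N)$ on the dearer good.
\end{proposition}

A weak form of revealed preference thus survives between distant prices.

\section{Conclusion}\label{sec:concl}

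In the Boltzmann-Gibbs model, an isolated consumer with a nondecreasing utility is on average exactly rational. With two or more interacting consumers, the local theory of analytic demand reduces to the conservation law~\eqref{eq:law}, and the Slutsky matrices at a point satisfy only accounting identities. Any further symmetry or sign property must come from the form of the interactions.

Two questions remain. We have reduced monotonicity and concavity to finite-dimensional conditions, but have not put these conditions in closed form. Also, our utilities are built from the demand to be reproduced, so the results do not decide the sign of the eigenvalues in the particular herding model of Ref.~\cite{gbb}.

\appendix

\section{General relations}\label{app:thermo}

\subsection{Proof of Proposition~\ref{prop:fr}}

Let $\Delta$ be the simplex of budget shares, with Lebesgue measure in its first $M-1$ coordinates. Substituting $x_i^\gamma=w^\gamma y_i^\gamma/p_i$ gives
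\begin{equation}\label{eq:shares}
I[F]=\prod_\gamma\frac{(w^\gamma)^{M-1}}{p_1\cdots p_M}\int_{\Delta^N}\dd y\,F(x).
\end{equation}
Thus $I[F]$ is $C^1$ if $F$ is a polynomial times $f$ with $U$ regular, and $C^\infty$ if $F$ is smooth up to the boundary. For a test function $\psi$ of the budgets,
\[
\int\dd w\,\psi(w)I[F]=\int_{x>0}\dd x\,F(x)\,\psi(p\cdot x^1,\dots,p\cdot x^N).
\]
Differentiating in $p_j$ and integrating by parts in $w$, we obtain
\begin{equation}\label{eq:transport}
\partial_{p_j}I[F]+\sum_\gamma\partial_\gamma I[x_j^\gamma F]=0 .
\end{equation}
The case $F=f$ is~\eqref{eq:law}. The case $F=x_i^\alpha f$ reads
\[
\partial_{p_j}(Zm_i^\alpha)+\sum_\gamma\partial_\gamma\big(Zm_i^\alpha m_j^\gamma+ZC_{ij}^{\alpha\gamma}\big)=0 .
\]
Subtracting $m_i^\alpha$ times~\eqref{eq:law} gives the first equality in~\eqref{eq:fr}. Next, by~\eqref{eq:shares},
\[
ZC_{ij}^{\alpha\gamma}=\frac{w^\alpha w^\gamma}{p_ip_j}\prod_\nu\frac{(w^\nu)^{M-1}}{p_1\cdots p_M}
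\int_{\Delta^N}\dd y\,\big(y_i^\alpha-\langle y_i^\alpha\rangle\big)\big(y_j^\gamma-\langle y_j^\gamma\rangle\big)f(x).
\]
Apply $w^\gamma\partial_\gamma$. The prefactor contributes $M+\delta_{\alpha\gamma}$, and $f$ contributes $\beta x^\gamma\cdot\nabla_{x^\gamma}U$. The derivative of either mean share multiplies a centered variable and contributes nothing. This proves the second equality. \qed

\subsection{Proof of Theorem~\ref{thm:one}}

By monotonicity $f$ is bounded on bounded sets, so $V$ is finite. Fix $(p,w)$ and write a basket as $rx$, with $r>0$ and $p\cdot x=w$. For any $(p',w')$,
\begin{equation}\label{eq:cone}
V(p',w')-V(p,w)=w\int_{x>0}\dd x\,\delta(p\cdot x-w)\int_1^{w'/(p'\cdot x)}\dd r\,r^{M-1}f(rx).
\end{equation}
By dominated convergence $V$ is differentiable, with $\partial_wV=Z>0$ and $\nabla_pV=-Zm$. Replacing $f(rx)$ by $f(x)$ cannot increase the inner integral, whether its upper limit is above or below $1$. Together with Jensen's inequality this yields
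\[
V(p',w')-V(p,w)\ge\frac{wZ}{M}\Big\langle\Big(\frac{w'}{p'\cdot x}\Big)^M-1\Big\rangle
\ge\frac{wZ}{M}\Big[\Big(\frac{w'}{p'\cdot m}\Big)^M-1\Big].
\]
Taking $w'=p'\cdot m$ shows that $u_\beta(m)=V(p,w)$.

Let $x\ne m$ be affordable. If $p\cdot x<w$, then $u_\beta(x)\le V(p,p\cdot x)<V(p,w)$. If $p\cdot x=w$, the function $p'\mapsto V(p',p'\cdot x)$ has gradient $Z(x-m)\ne0$ at $p$, so again $u_\beta(x)<V(p,w)$. Hence $m$ is the unique maximizer.

As an infimum of continuous increasing functions of positive linear forms, $u_\beta$ is nondecreasing, quasi-concave and upper semicontinuous. It is nonnegative, and it vanishes when some $x_i=0$, as one sees by letting $p_i\to\infty$. It is therefore continuous at boundary points. For $x$ in a compact subset of the open orthant, the prices normalized by $p\cdot x=1$ are bounded. For bounded $p$, monotonicity and positivity of $f$ give $V(p,1)\to\infty$ as $\min_ip_i\to0$. So the infimum can be restricted to a fixed compact set of positive prices, and $u_\beta$ is continuous in the interior too.

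Finally, for regular $U$, Eq.~\eqref{eq:fr} becomes
\[
-wS=(M+1)C+\beta\big\langle(x\cdot\nabla U)\,\xi\xi^\top\big\rangle,
\]
which gives~\eqref{eq:bound}. For $U=\varepsilon\sum_i\log x_i$ the right side is $(M+1+\beta M\varepsilon)C$. Letting $\varepsilon\to0$ shows optimality. \qed

\section{Construction of utilities}\label{app:construct}

Throughout this appendix $N\ge2$.

\subsection{Coordinates}

Replace $x_i^\alpha$, $p_i$, $w^\alpha$ by $p_{0,i}x_i^\alpha/w_0^\alpha$, $p_i/p_{0,i}$, $w^\alpha/w_0^\alpha$. This preserves the budget constraints, Eq.~\eqref{eq:law}, monotonicity and concavity, and multiplies $Z$ by a constant. We may thus assume $b=(\one,\one)$. Adding a constant to $U$, we may also normalize $Z(b)=1$. Multiplying~\eqref{eq:law} by $p_j$ and summing over $j$ shows that any solution $Z$ is locally homogeneous of degree $-N$. It is therefore enough to work at $p_M=1$.

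Put $d=M-1$ and
\[
p=(1-q_1,\dots,1-q_d,1),\qquad w=\one+s,\qquad
z^\alpha=(x_1^\alpha,\dots,x_d^\alpha),\qquad t^\alpha=\sum_ix_i^\alpha-1 .
\]
The budget constraints become $t^\alpha=s^\alpha+z^\alpha\cdot q$, abbreviated $t=s+zq$. At $b$ the feasible set is the compact convex set
\[
\Sigma=\{(z,t):z\in\cD,\ t=0\},\qquad
\cD=\cD_1^N,\qquad \cD_1=\Big\{v\in\R^d:v\ge0,\ \sum_jv_j\le1\Big\}.
\]
Near $b$, $I[F]$ depends only on $F$ near $\Sigma$. All functions of $(q,s)$ below are considered near $0$, and $O_k$ means $O((|q|+|s|)^k)$.

Let $\mu^\alpha$ consist of the first $d$ components of the prescribed demand $m^\alpha$; the last component follows from the budget. With $J=Z\mu$, Eq.~\eqref{eq:law} gives the linear system
\begin{equation}\label{eq:lin}
\partial_{q_j}Z=\sum_\gamma\partial_\gamma J_j^\gamma,\qquad j=1,\dots,d.
\end{equation}
For $F$ smooth near $\Sigma$, put $\cT F=(I[F],I[zF])$. By~\eqref{eq:transport}, this pair solves~\eqref{eq:lin}. If $F=O(|t|^k)$, then $\cT F=O_k$. For a smooth $\phi$ and a multi-index $\kappa$,
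\begin{equation}\label{eq:lead}
I[t^\kappa\phi(z)]=\int_\cD\dd z\,(s+zq)^\kappa\phi(z)+O_{|\kappa|+1},
\end{equation}
because the actual domain of integration differs from $\cD$ by a set of volume $O_1$.

A \emph{correction} is a smooth function $F(z,t)$, defined for small $t$, that vanishes for $z$ outside a compact subset of the interior of $\cD$. For a correction,
\begin{equation}\label{eq:radon}
I[F]=\int\dd z\,F(z,s+zq).
\end{equation}
Consequently, \emph{$\cT$ maps the Taylor polynomial of degree $k$ in $t$ of a correction $F$ to the Taylor polynomial of degree $k$ of $\cT F$.} We refer to this as the truncation rule.

\subsection{Extension}

The next lemma allows us to construct $f$ only near $\Sigma$. Its gluing step is a standard one for convex functions; see Ref.~\cite{ghomi}.

\begin{lemma}\label{lem:ext}
A function $W$ that is smooth near $\Sigma$ agrees near $\Sigma$ with a smooth utility. If the partial derivatives of $W$ in $x$ are positive on $\Sigma$, the utility can be taken increasing. If moreover the Hessian of $W$ is negative definite on $\Sigma$, it can be taken standard.
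\end{lemma}

\begin{proof}
A cutoff proves the first claim. For the others, let $i$ run over all $MN$ coordinates. Choose a compact convex neighborhood $B$ of $\Sigma$ and $\varepsilon>0$ such that $W_1=W+\varepsilon\sum_i\e^{-x_i}$ satisfies the assumed strict inequalities on $B$. For $\lambda$ larger than all partial derivatives of $W_1$ on $B$, set
\[
W_2(x)=\max_{y\in B}\Big[W_1(y)-\lambda\sum_i(y_i-x_i)_+\Big].
\]
This function is Lipschitz and nondecreasing on $\R^{MN}$, and equals $W_1$ on $B$. If $W_1$ is concave on $B$, the bracket is jointly concave, so $W_2$ is concave. A mollification $W_3$ of $W_2$ inherits monotonicity and concavity.

Let $\chi$ be a cutoff supported in the interior of $B$ and equal to $1$ near $\Sigma$. The function $W_3+\chi(W_1-W_3)$ equals $W_3$ off the support of $\chi$. On that support it tends to $W_1$ in $C^2$ as the mollification scale tends to zero. For a small scale it is therefore nondecreasing, and concave in the last case. Subtract $\varepsilon\sum_i\e^{-x_i}$.
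\end{proof}

\subsection{First-Order Data}

Let $a=\mu(0)$, an interior point of $\cD$, and write $\xi=z-a$ from now on. Choose a function
\[
\rho(z)\propto\prod_\alpha\exp\big(\ell^\alpha\cdot z^\alpha-|z^\alpha|^2/2\big)
\]
whose restriction to $\cD$ is a probability density with mean $a$. To do so, let $\ell^\alpha$ minimize the coercive, strictly convex function $\ell\mapsto\int_{\cD_1}\dd v\,\exp(\ell\cdot(v-a^\alpha)-|v|^2/2)$. Let $\E$ denote the average for this density. For smooth functions $g=(g_1,\dots,g_N)$ of $z$, put
\begin{equation}
f_g=\rho(z)\Big(1+\sum_\gamma t^\gamma g_\gamma(z)\Big).
\end{equation}
Fix $G$ larger than all $|\partial\log\rho/\partial z_j^\gamma|$ on $\cD$. On $\Sigma$, the derivative of $\log f_g$ in $x_j^\gamma$ is $g_\gamma+\partial\log\rho/\partial z_j^\gamma$ for $j\le d$, and $g_\gamma$ for $j=M$. These derivatives are positive if all $g_\gamma\ge G$ on $\cD$.

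We shall use twice the following consequence of the separation theorem: a convex cone in a finite-dimensional space is the whole space if no nonzero linear form is nonnegative on it.

\begin{lemma}\label{lem:first}
For any real numbers $\Gamma_1,\dots,\Gamma_N$ there is a $g$ such that
\[
I[zf_g]=\mu\,I[f_g]+O_2,\qquad \partial_\gamma I[f_g](0)=\Gamma_\gamma .
\]
There is a $\Gamma_*$, depending only on the value and Jacobian of $\mu$ at $0$, such that one can take all $g_\gamma\ge G$ on $\cD$ whenever all $\Gamma_\gamma\ge\Gamma_*$.
\end{lemma}

\begin{proof}
Put $\hat s=s+aq$. By~\eqref{eq:lead},
\[
I[\xi^\alpha f_g]=I[\xi^\alpha\rho]+\sum_\gamma\E\big[g_\gamma\,\xi^\alpha(\hat s^\gamma+\xi^\gamma\cdot q)\big]+O_2 .
\]
The first requirement says that this equals $\mu^\alpha-a^\alpha+O_2$. It amounts to an equation $\Phi(g)=\Phi_*$, where
\[
\Phi(g)=\Big(\big(\E[g_\gamma\xi]\big)_\gamma,\ \Big(\sum_\gamma\E\big[g_\gamma\,\xi^\alpha(\xi^\gamma)^\top\big]\Big)_\alpha\Big)
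\]
and $\Phi_*$ depends only on the value and Jacobian of $\mu$ at $0$. The second requirement is $\E[g_\gamma]=\Gamma_\gamma-\partial_\gamma I[\rho](0)$.

We claim that $\Phi$ maps the cone of nonnegative $g$ onto the whole target space. A linear form that is nonnegative on the image is given by vectors $v_\gamma\in\R^{Nd}$ and $d\times d$ matrices $A_\alpha$ such that
\[
v_\gamma\cdot\xi+\sum_\alpha(\xi^\alpha)^\top A_\alpha\xi^\gamma\ge0\qquad\text{on $\cD$, for every $\gamma$.}
\]
Since $\xi=0$ is interior, $v_\gamma=0$. Given $\alpha$, choose $\gamma\ne\alpha$ and set all blocks other than $\xi^\alpha,\xi^\gamma$ to zero. The left side vanishes at $\xi^\gamma=0$, so its gradient in $\xi^\gamma$ vanishes there. Thus $A_\alpha^\top\xi^\alpha=0$ for all small $\xi^\alpha$, and $A_\alpha=0$. This proves the claim.

The linear map $g\mapsto(\E[g],\Phi(g))$ is also onto. Indeed, a form annihilating its range gives the same expressions with added constants, now identically zero on $\cD$. Evaluation at $\xi=0$ removes the constants, and the rest vanishes as before. This proves the first assertion.

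By the claim, there is a $g^0$ with all components at least $G+1$ and $\Phi(g^0)=\Phi_*$. Set $\Gamma_*=\max_\gamma(\E[g^0_\gamma]+\partial_\gamma I[\rho](0))$. Given $\Gamma_\gamma\ge\Gamma_*$, bring each $\E[g^0_\gamma]$ to its required value by adding a nonnegative bump supported in $|\xi|\le\varepsilon$. This changes $\Phi$ by $O(\varepsilon)$. A fixed linear right inverse of $(\E,\Phi)$ removes the error while changing $g$ by $O(\varepsilon)$ uniformly on $\cD$. For small $\varepsilon$ all components remain at least $G$.
\end{proof}

\subsection{The Linear Problem for Analytic Data}

For $\alpha\ne\gamma$ and $j\le d$, consider the operator
\[
\Lambda_j^{\alpha\gamma}=\frac{\partial^2}{\partial z_j^\gamma\,\partial t^\alpha}-\frac{\partial^2}{\partial z_j^\alpha\,\partial t^\gamma},
\]
which has the form of John's ultrahyperbolic operator~\cite{john}. For a correction $F$, Eq.~\eqref{eq:radon} gives $I[\partial F/\partial t^\gamma]=\partial_\gamma I[F]$ and, on integrating by parts, $I[\partial F/\partial z_j^\gamma]=-q_j\partial_\gamma I[F]$. This proves the first identity below. The second follows by applying the first to $z_k^\nu F$:
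\begin{equation}\label{eq:john}
I[\Lambda_j^{\alpha\gamma}F]=0,\qquad
I[z_k^\nu\,\Lambda_j^{\alpha\gamma}F]=\delta_{jk}\big(\delta_{\nu\alpha}\partial_\gamma-\delta_{\nu\gamma}\partial_\alpha\big)I[F].
\end{equation}

\begin{lemma}\label{lem:analytic}
Every analytic solution $(Z,J)$ of~\eqref{eq:lin}, with no sign condition, equals $\cT h$ near $0$ for some correction $h$.
\end{lemma}

\begin{proof}
\emph{Step 1. Every analytic function $B(q,s)$ equals $I[F]$ for a correction $F$ such that $I[zF]$ is analytic.}

Fix a smooth $\chi(z)\ge0$, supported in the interior of $\cD$ and equal to $1$ on some cube. Let $\|P\|_1$ be the sum of the absolute values of the coefficients of a polynomial. Expansion in products of Legendre polynomials on the cube gives a constant $c_0$ such that
\[
\|P\|_1\le c_0^{k+1}\Big(\int\chi P^2\Big)^{1/2}\qquad\text{whenever }\deg P\le k .
\]
For $n\in\mathbb N^d$ with $|n|\le k$, let $P_{n,k}$ be the polynomial of degree at most $k$ such that $\int\chi P_{n,k}P$ is the coefficient of the monomial $(z^1)^n$ in $P$, for all $P$ of degree at most $k$. Its norm in $L^2(\chi)$ is at most $c_0^{k+1}$, so $\|P_{n,k}\|_1\le c_0^{2k+2}$. With $k=|n|+|\kappa|$, Eq.~\eqref{eq:radon} and the multinomial formula give
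\[
I\big[\chi P_{n,k}\,(t^1)^{|n|}t^\kappa\big]=\frac{(|n|+\kappa_1)!}{n!\,\kappa_1!}\,q^ns^\kappa .
\]
For $B=\sum_{n,\kappa}B_{n\kappa}q^ns^\kappa$, we therefore set
\[
F=\chi(z)\sum_{n,\kappa}B_{n\kappa}\,\frac{n!\,\kappa_1!}{(|n|+\kappa_1)!}\,P_{n,|n|+|\kappa|}(z)\,(t^1)^{|n|}t^\kappa .
\]
The ratio of factorials is at most $1$, and $B_{n\kappa}$ grows at most exponentially. The series thus converges uniformly for complex $z$ in the unit polydisc and small complex $t$. So $F$ is $\chi$ times a holomorphic function, $I[F]=B$, and $I[zF]$ is analytic.

\emph{Step 2.} By Step 1, choose $h_0$ with $I[h_0]=Z$ such that $Y=J-I[zh_0]$ is analytic. Both $(Z,J)$ and $\cT h_0$ solve~\eqref{eq:lin}, so $\sum_\gamma\partial_\gamma Y_j^\gamma=0$. Define the analytic functions
\[
B_j^{\alpha\gamma}=-B_j^{\gamma\alpha}=\int_0^1\dd\theta\,\theta^{N-2}\big[s^\gamma Y_j^\alpha(q,\theta s)-s^\alpha Y_j^\gamma(q,\theta s)\big].
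\]
Because $N\ge2$,
\[
\sum_\gamma\partial_\gamma B_j^{\alpha\gamma}=\int_0^1\dd\theta\,\frac{\dd}{\dd\theta}\big[\theta^{N-1}Y_j^\alpha(q,\theta s)\big]=Y_j^\alpha .
\]
Choose corrections with $I[F_j^{\alpha\gamma}]=B_j^{\alpha\gamma}$. By~\eqref{eq:john}, $h=h_0+\sum_j\sum_{\alpha<\gamma}\Lambda_j^{\alpha\gamma}F_j^{\alpha\gamma}$ satisfies $\cT h=(Z,J)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}

Necessity in (i) and (iii) is Proposition~\ref{prop:fr}, and necessity in (ii) is immediate. Suppose that $Z$ is positive, analytic and solves~\eqref{eq:law}, and put $J=Z\mu$. We first prove the following statement.

\emph{If $f_0$ is smooth near $\Sigma$ and $\cT f_0=(Z,J)+O_{k+1}$, there is a smooth $f=f_0+O(|t|^{k+1})$ near $\Sigma$ with $\cT f=(Z,J)$.}

Write $x^\gamma=r^\gamma y^\gamma$ with $r^\gamma=1+t^\gamma$. Let $f_1$ be the Taylor polynomial of degree $k$ of $f_0$ in the variables $r^\gamma-1$, at fixed $y$. Then $f_1=f_0+O(|t|^{k+1})$. In these coordinates
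\[
I[F]=\int_{\Delta^N}\dd y\,F(r^1y^1,\dots,r^Ny^N)\prod_\gamma\frac{(r^\gamma)^{M-1}}{p\cdot y^\gamma},
\qquad r^\gamma=\frac{w^\gamma}{p\cdot y^\gamma}.
\]
For $F=f_1$ or $F=z_j^\alpha f_1$, the integrand is bounded and holomorphic in $(p,w)$ on a fixed complex neighborhood of $b$. Hence $(Z,J)-\cT f_1$ is analytic. It solves~\eqref{eq:lin} and is $O_{k+1}$. By Lemma~\ref{lem:analytic} it equals $\cT h$ for a correction $h$. By the truncation rule, we can subtract from $h$ its Taylor polynomial of degree $k$ in $t$ without changing $\cT h$. Then $f=f_1+h$ has the required properties.

For (i), take $f_0=f_g$ from Lemma~\ref{lem:first}, with $\Gamma_\gamma=\partial_\gamma Z(b)$. It reproduces $\mu$ to first order, together with the value and budget derivatives of $Z$. The $q$-derivatives of $Z$ then agree at $0$ by~\eqref{eq:lin}. So the statement applies with $k=1$. The resulting $f$ equals $\rho$ on $\Sigma$ and is therefore positive nearby. Extend $\beta^{-1}\log f$ by Lemma~\ref{lem:ext}.

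For (ii), take $f_0=\e^{\beta U_0}$, where $U_0$ is the given increasing or standard utility, with $k=1$ or $k=2$ respectively. On $\Sigma$, the function $\beta^{-1}\log f$ has the same derivatives as $U_0$ up to order $k$, so Lemma~\ref{lem:ext} gives an extension of the same kind. If all $\Gamma_\gamma(b)\ge\Gamma_*$, we can take $g_\gamma\ge G$ in the proof of (i), and the extension can then be chosen increasing.

For (iii), write~\eqref{eq:law} as $L_j\log Z=-\sum_\gamma\partial_\gamma m_j^\gamma$. The pointwise rank of the Lie algebra generated by the analytic vector fields $L_j$ is lower semicontinuous, hence locally constant on a dense open set. Near a point $b$ of this set, the analytic Frobenius theorem gives coordinates $(\eta,\eta')$ centered at $b$ in which this algebra spans exactly the $\eta$-directions. Let $Z$ be a positive smooth solution. Each $L_j\log Z$ is analytic, and so is the derivative of $\log Z$ along each iterated bracket. Therefore $\nabla_\eta\log Z$ is analytic, and so is $\log Z(\eta,\eta')-\log Z(0,\eta')$. The $L_j$ annihilate functions of $\eta'$, so $Z(\eta,\eta')/Z(0,\eta')$ is a positive analytic solution. Apply (i). \qed

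\subsection{The Linear Problem for Proportional Budgets}

Budgets proportional to $w_0$ correspond to the linear subspace $\Pi=\{(q,s):s=\sigma\one\}$, with coordinates $(q,\sigma)$.

\begin{lemma}\label{lem:slice}
For every smooth $\R^{Nd}$-valued function $R(q,\sigma)$ there is a correction $h$ with $I[h]=0$ near $0$ and $I[zh]=R$ on $\Pi$ near $0$.
\end{lemma}

\begin{proof}
By linearity and relabeling, assume that the only nonzero component is $R_j^1$. Choose $\phi\in C_c^\infty(\R^{d+1})$ with $\partial_\sigma\phi=R_j^1$ near $0$. An even dyadic partition of unity in Fourier space gives a decomposition into real functions,
\[
\phi=\sum_{n\ge1}\phi_n,\qquad
\phi_n(q,\sigma)=\int\dd\zeta\,\dd\theta\,\hat\phi_n(\zeta,\theta)\,\e^{i(\zeta\cdot q+\theta\sigma)} .
\]
Here $\hat\phi_n$ is supported in $|(\zeta,\theta)|\le2^n$, and each of its derivatives is uniformly $O(2^{-nk})$ for every $k$. Choose a closed ball of radius $3\varepsilon$ in the interior of $\cD_1$, and a smooth probability density $\chi$ supported in the concentric ball of radius $\varepsilon$. With $\lambda_n=2^n/\varepsilon$, put
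\[
F_n(z,t)=\lambda_n^d\prod_{\gamma\ge2}\chi(z^\gamma)\int\dd\theta\,
\hat\phi_n\big(\lambda_n(z^1-z^2)+\theta z^2,\theta\big)\,\e^{i\lambda_n(t^1-t^2)+i\theta t^2},
\]
where the superscripts on $z$ and $t$ label agents. On the support of $F_n$ we have $|z^2|\le1$, hence $|z^1-z^2|\le2\varepsilon$. The decay of $\hat\phi_n$ makes $\sum_nF_n$ converge with all derivatives. So $F=\operatorname{Re}\sum_nF_n$ is a correction.

Substitute $t=s+zq$ and change variables from $z^1$ to $\zeta=\lambda_n(z^1-z^2)+\theta z^2$. The phase becomes $\lambda_n(s^1-s^2)+\theta s^2+\zeta\cdot q$, and therefore
\[
I[F]=\sum_n\phi_n(q,s^2)\cos\big(\lambda_n(s^1-s^2)\big).
\]
On $\Pi$ near $0$ this gives $\partial_1I[F]=0$ and $\partial_2I[F]=R_j^1$. By~\eqref{eq:john}, $h=\Lambda_j^{12}F$ is the required correction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smd}}

\emph{Monotonicity and concavity.} Fix $g$ from Lemma~\ref{lem:first} with all $g_\gamma\ge G$. For smooth functions $H=(H_1,\dots,H_N)$ of $z$, set
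\[
f_*=f_g-\rho(z)\sum_\gamma(t^\gamma)^2H_\gamma(z).
\]
On $\Sigma$, the partial derivatives of $\log f_*$ in $x$ are positive. Its Hessian there, evaluated on a direction $(\dot z,\dot t)$, is
\[
-|\dot z|^2+2\sum_\gamma\dot t^\gamma\,\nabla g_\gamma\cdot\dot z-2\sum_\gamma H_\gamma(\dot t^\gamma)^2-(g\cdot\dot t)^2 .
\]
This is negative definite provided all $H_\gamma\ge H_0:=1+\max_\cD\sum_\gamma|\nabla g_\gamma|^2$. The change from $x$ to $(z,t)$ is affine, so the same holds for the Hessian in $x$.

\emph{Matching to second order.} Consider the defect $R=\mu I[f_*]-I[zf_*]$, restricted to $\Pi$. It is smooth and $O_2$. By~\eqref{eq:lead}, its quadratic part is the one for $H=0$ plus $\Psi(H)$, where
\[
\Psi^\alpha(H)=\sum_\gamma\E\big[H_\gamma\,\xi^\alpha\,(\sigma+z^\gamma\cdot q)^2\big].
\]
We claim that $\Psi$ maps the nonnegative $H$ onto all $\R^{Nd}$-valued quadratic forms in $(q,\sigma)$. A linear form on that space consists of linear forms $\ell_{\alpha j}$ on scalar quadratic forms. Define polynomial maps $P_\alpha:\R^d\to\R^d$ by $P_\alpha(v)_j=\ell_{\alpha j}[(\sigma+v\cdot q)^2]$. If the linear form is nonnegative on the image, then
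\[
\sum_\alpha\xi^\alpha\cdot P_\alpha(z^\gamma)\ge0\qquad\text{on $\cD$, for every $\gamma$.}
\]
Let $\varepsilon>0$ be smaller than the distance from each $a^\alpha$ to the boundary of $\cD_1$. Given $\alpha\ne\gamma$ and $v\in\cD_1$, take $z^\gamma=v$, take $\xi^\alpha$ of length $\varepsilon$ and opposite to $P_\alpha(v)$, and set the other blocks of $\xi$ to zero. This gives
\[
\varepsilon|P_\alpha(v)|\le|v-a^\gamma|\,|P_\gamma(v)| .
\]
Combining it with the same inequality for $\alpha$ and $\gamma$ exchanged, we find
\[
\varepsilon^2|P_\alpha(v)|\le|v-a^\gamma|\,|v-a^\alpha|\,|P_\alpha(v)| .
\]
So $P_\alpha$ vanishes near $a^\alpha$, hence identically. The squares $(\sigma+v\cdot q)^2$ span the quadratic forms, so all $\ell_{\alpha j}$ vanish and the claim follows. Adding suitable nonnegative functions to the constant $H_0$, we can therefore choose $H_\gamma\ge H_0$ such that $R=O_3$.

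\emph{Exact matching.} Take the correction $h$ of Lemma~\ref{lem:slice} for this $R$. Since $\Pi$ is a linear subspace and $R=O_3$, the Taylor polynomial of degree $2$ of $\cT h$ vanishes on $\Pi$. By the truncation rule we may assume $h=O(|t|^3)$. Then $f=f_*+h$ satisfies $I[zf]=\mu I[f]$ on $\Pi$ near $0$. It is positive near $\Sigma$, and $\log f$ has the same gradient and Hessian as $\log f_*$ on $\Sigma$. Lemma~\ref{lem:ext} extends $\beta^{-1}\log f$ to a standard utility, which proves (i). Since $f=f_g+O(|t|^2)$, statement (ii) follows from Lemma~\ref{lem:first}.

\emph{Identical agents.} In the exchangeable case $\rho$ and $\Pi$ are invariant under permutations of the agents. The matching conditions on $I[zf]-\mu I[f]$ are linear in $f$ and are preserved by permutations. The bounds $g_\gamma\ge G$ and $H_\gamma\ge H_0$ are preserved by permutations and by averaging. We may therefore average $f_g$, then $f_*$, then $f$ over all permutations, each as soon as it is constructed. Finally, average the extended utility. It remains standard and does not change near $\Sigma$. \qed

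\section{Limits of the converse theorems}\label{app:limits}

\subsection{Proof of Proposition~\ref{prop:smooth}}

We use the coordinates of Appendix~\ref{app:construct}. Let $\phi$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Set $\mu_j^\alpha=1/M+\delta_{j1}\phi(q_1)$. Then~\eqref{eq:lin} holds with
\[
Z=\exp\Big[\sum_\gamma s^\gamma+\frac NM\sum_jq_j+N\int_0^{q_1}\phi\Big].
\]
Extending $Z$ with homogeneity $-N$ gives the remaining equation $j=M$ of~\eqref{eq:law}.

Suppose that a regular utility generates this demand near $b$. Let $F$ be $(z_1^1-1/M)\e^{\beta U}$ on $\{x>0,\ |t|\le1\}$ and zero elsewhere, scaled by a positive constant to have $L^1$ norm $1$. For $\lambda>0$ consider the entire function
\[
Q_\lambda(\zeta)=\int\dd z\,\dd t\,F(z,t)\exp\Big[-\lambda\sum_\gamma(t^\gamma-\zeta z_1^\gamma)^2\Big].
\]
Since $|z_1^\gamma|\le2$ on the support of $F$, the subharmonic function $v_\lambda=\lambda^{-1}\log|Q_\lambda|$ satisfies $v_\lambda\le4N(\im\zeta)^2$. For real $\zeta$ and $q=(\zeta,0,\dots,0)$, we have $Q_\lambda(\zeta)=\int\dd s\,\e^{-\lambda|s|^2}I[F]$ and $\int\dd s\,|I[F]|\le1$. By assumption there is an $\varepsilon>0$ such that, for $|\zeta|,|s|\le\varepsilon$, $I[F]$ is $\phi(\zeta)$ times a positive continuous function. Hence
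\begin{equation}\label{eq:contra}
v_\lambda\le-\varepsilon^2\ \text{ on }[-\varepsilon,0],\qquad
\lim_{\lambda\to\infty}v_\lambda(\zeta)=0\ \text{ for }0<\zeta\le\varepsilon .
\end{equation}

Let $0<\eta<\varepsilon$. On the upper half-disc of radius $\eta$, the function $\omega(\zeta)=[\arg\zeta-2\arg(\zeta+\eta)]/\pi$ is bounded and harmonic. Its boundary values are $1$ on $(-\eta,0)$, and $0$ on $(0,\eta)$ and on the arc. The maximum principle gives $v_\lambda\le4N\eta\im\zeta-\varepsilon^2\omega$ there. For $|\zeta|\le\eta/8$ we have $\arg\zeta\ge8\im\zeta/\eta$ and $\arg(\zeta+\eta)\le2\im\zeta/\eta$, so $\omega\ge\im\zeta/\eta$. Fix $\eta$ small enough that $\varepsilon^2/\eta-4N\eta\ge1$. Using complex conjugation for the lower half-plane, we get $v_\lambda\le-|\im\zeta|$ on $|\zeta|\le\eta/8$. The mean value inequality on the circle with center and radius $\eta/16$ now gives $v_\lambda(\eta/16)\le-\eta/(8\pi)$ for all $\lambda$. This contradicts~\eqref{eq:contra}. \qed

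\subsection{Proof of Proposition~\ref{prop:global}}

Let $\nu$ and $\nu'$ be the unnormalized Gibbs measures at $p$ and $p'$. Let $A_1$ be the event that $x_1^\alpha>x_2^\alpha$ for all $\alpha$, and $A_2$ the event that $x_2^\alpha>x_1^\alpha$ for all $\alpha$. At either price vector, $A_2$ is parametrized by $0<x_1^\alpha<1/3$. Passing from $p$ to $p'$ at fixed $x_1^\alpha$ raises $x_2^\alpha$ from $(1-x_1^\alpha)/2$ to $1-2x_1^\alpha$, and raises the reference measure from $\dd x_1^\alpha/2$ to $\dd x_1^\alpha$. Monotonicity gives $\nu'(A_2)\ge\nu(A_2)$. In the same way $\nu(A_1)\ge\nu'(A_1)$.

Suppose the mean expenditures were as in the statement. By Markov's inequality, at each price vector every agent spends at least $1/3$ on the cheaper good with probability less than $1/(2N)$. So $A_2$ has probability more than $1/2$ at $p$, and $A_1$ has probability more than $1/2$ at $p'$. Therefore
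\[
\nu(A_2)>\nu(A_1)\ge\nu'(A_1)>\nu'(A_2)\ge\nu(A_2),
\]
which is impossible. \qed

\end{document}
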